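\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbf P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Large amplitude and linearly growing entropy]{Global solutions of the Boltzmann equation with large amplitude and linearly growing entropy}
\author{Claude}
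\date{Autonomous unpublished manuscript}

\begin{abstract}
The cutoff Boltzmann equation in $\R^3$ is known to be globally well posed for bounded data of large amplitude, provided that the relative entropy and an $L^1_xL^\infty_v$ norm are small. We prove that neither quantity has to be small, or even finite. It suffices that the data be weakly close to the Maxwellian and that the relative entropy in every ball of radius $r$ be at most $\ep_0r+M$, where $M$ is arbitrary and $\ep_0$ depends only on the collision kernel. Linear growth is the critical rate for the Navier--Stokes scaling. The result holds for all hard and soft potentials, and we obtain algebraic rates of uniform convergence to equilibrium.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem for the Boltzmann equation in the whole space,
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0 .
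\end{equation}
The unknown $F(t,x,v)\ge0$, $x,v\in\R^3$, is the phase-space density of a dilute gas, and
\[
Q(F,F)(v)=\int_{\R^3}\int_{\mathbb S^2}B\,\{F(u')F(v')-F(u)F(v)\}\,d\omega du,
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. Writing $\theta$ for the angle between $v-u$ and $\omega$, we assume that
\begin{equation}\label{kernel}
B=|v-u|^\gamma b(\theta),\qquad -3<\gamma\le1,\qquad 0\le b(\theta)\le C|\cos\theta|,
\end{equation}
and that $b>0$ on a set of positive measure.

The reference equilibrium is $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. We measure the relative entropy at the scale $r$ by
\[
\E_r(F)=\sup_{x_0\in\R^3}\int_{B_r(x_0)}\int_{\R^3}\cH(F)\,dvdx,\qquad \cH(F)=F\ln\frac F\mu-F+\mu\ge0 .
\]
Thus $\E_\infty(F)$ is the total relative entropy. We also put $w=w_\beta(v)=\jb v^\beta$, where $\jb v=(1+|v|^2)^{1/2}$, and $F=\mu+\sqrt\mu f$.

For general large data, DiPerna and Lions \cite{DL} constructed global renormalized solutions. Unique global solutions near $\mu$ go back to Ukai \cite{Uk}; see \cite{UY,Guo1,Guo2} for the $L^2\cap L^\infty$ theory and \cite{CSZ} for recent results at low regularity. Duan, Huang, Wang and Yang \cite{DHWY} allowed the amplitude of the perturbation to be large. For $\beta>\max\{3,3+\gamma\}$ they obtained a unique global solution, in $\R^3$ or $\mathbb T^3$, when
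\begin{equation}\label{old}
\|w_\beta f_0\|_{L^\infty}\le M,\qquad \E_\infty(F_0)+\|f_0\|_{L^1_xL^\infty_v}\le\ep(M).
\end{equation}
Li \cite{Li} and Cao \cite{Cao} extended this theorem to $L^p_vL^\infty_x$ and to polynomial tails. In bounded domains and on the torus, large amplitude solutions have been built from smallness of the entropy or of the $L^2$ norm alone \cite{DW,DKL,KLP,KK}. A conditional large-data theory on the torus is given in \cite{HJKLP}.

In these existence theorems for large amplitude, a small global quantity controls the solution for all time. The closest deterministic result we know that dispenses with such an $L^2$ or entropy bound in $\R^3$ is due to Liu, Shou and Xu \cite{LSX}. They treat hard potentials and data that are small in $\widetilde L^2_v(\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1})$. Such data are continuous in $x$, have small amplitude, and are small in $L^3_xL^2_v$. Our aim is to reach rough data of large amplitude whose entropy is large on bounded sets and grows at the critical rate at infinity.

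To state the results, we write \eqref{BE} as
\begin{equation}\label{feq}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad L=\nu-K,\qquad \Gamma(f,g)=\Gamma_+(f,g)-\nu_f\,g,
\end{equation}
where
\begin{gather*}
\Gamma_+(f,g)=\iint B\sqrt{\mu(u)}f(u')g(v')\,d\omega du,\qquad \nu_f=\iint B\sqrt{\mu(u)}f(u)\,d\omega du,\\
\nu=\nu_{\sqrt\mu}\sim\jb v^\gamma,\qquad Kf=\Gamma_+(\sqrt\mu,f)+\Gamma_+(f,\sqrt\mu)-\sqrt\mu\,\nu_f .
\end{gather*}
A mild solution satisfies \eqref{feq} in integrated form along the characteristics. Uniqueness is understood among nonnegative $F$ for which $\|w_\beta f(t)\|_{L^\infty}$ is locally bounded. Weak closeness to $\mu$ is measured by
\[
d(F_0)=\sup_{x,v}\Big|\iint e^{-|x-y|^2-|v-u|^2}\{F_0(y,u)-\mu(u)\}\,dydu\Big| .
\]

\begin{theorem}[Global Existence]\label{main}
Assume \eqref{kernel} and $\beta>3$. There are constants $\ep_0=\ep_0(B)>0$ and $C_0=C_0(B,\beta)$ with the following property. For every $M\ge1$ there is $\delta=\delta(B,\beta,M)>0$ such that, if $F_0=\mu+\sqrt\mu f_0\ge0$ satisfies $\|w_\beta f_0\|_{L^\infty}\le M$, $d(F_0)\le\delta$ and
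\begin{equation}\label{growth}
\E_r(F_0)\le\ep_0r+M\qquad\text{for all }r\ge1,
\end{equation}
then \eqref{BE} has a unique global mild solution $F=\mu+\sqrt\mu f\ge0$. For all $t\ge0$,
\begin{equation}\label{concl}
\|w_\beta f(t)\|_{L^\infty}\le C_0M^2,\qquad |F(t,x,v)-\mu(v)|\le C_M(1+t)^{-1/4}e^{-|v|^2/8}.
\end{equation}
The solution is continuous if $f_0$ is.
\end{theorem}

\begin{corollary}[Entropy Criterion]\label{cor}
For every $M\ge1$ there is $\ep_1>0$ such that the conclusions of Theorem \ref{main} hold whenever $F_0\ge0$, $\|w_\beta f_0\|_{L^\infty}\le M$ and
\[
\sup_{r\ge1}r^{-1}\E_r(F_0)\le\ep_1 .
\]
\end{corollary}

Since $\E_r\le\E_\infty$, the corollary already contains the whole-space case of \cite[Theorem 1.1]{DHWY}, with the same bound $CM^2$.

\begin{remark}
The inequality $\cH(F)\le f^2$ gives many data $F_0=\rho_0(x)\mu$ with infinite entropy, which are excluded by \eqref{old}. Corollary \ref{cor} applies to $\rho_0=1+\eta\jb x^{-1}$ for small $\eta$; this perturbation is not in $L^3_x$. It also applies to an infinite row of narrow spikes of any fixed height, placed along a line at mutual distances at least one.

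For an example with large local entropy, let $a\in L^3(\R^3)$ be arbitrary with $0\le a\le1$, and let $p\ge-1$ be bounded and periodic with mean zero. Then $\sup_x\int_{B_r(x)}a^2=o(r)$ as $r\to\infty$. By the Riemann--Lebesgue lemma, Theorem \ref{main} applies to $\rho_0=1+a(x)p(nx)$ for all large $n$.
\end{remark}

\begin{remark}
Let $u_0\in C_c^\infty$ be divergence free, and let $F_0$ be the Maxwellian with unit density and temperature and with bulk velocity $\eta u_0(\eta x)$. This is the scaling that leads, as $\eta\to0$, to the incompressible Navier--Stokes equations with datum $u_0$. One has
\[
\sup_{r>0}r^{-1}\E_r(F_0)=\sup_{x,\,r>0}\frac1{2r}\int_{B_r(x)}|u_0|^2\,dy ,
\]
which is half the square of the critical Morrey norm of \cite{Kato,Taylor}. If $\ep_0$ were arbitrary, or if superlinear growth were allowed in \eqref{growth}, every $u_0$ would be admitted. This is the sense in which \eqref{growth} is critical. We do not know whether global existence holds beyond it. Our $\delta$ comes from a compactness argument and is not explicit.
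\end{remark}

Slower growth of the entropy gives faster convergence.

\begin{theorem}[Decay Estimate]\label{decay}
In Theorem \ref{main}, suppose also that $\E_r(F_0)\le Er^\alpha$ for all $r\ge1$, with $0\le\alpha\le1$ and any $E>0$. Then
\[
|F(t,x,v)-\mu(v)|\le C_{M,E}(1+t)^{-\frac34+\frac\alpha2}e^{-|v|^2/8}.
\]
In particular, finite entropy of any size gives the rate $t^{-3/4}$.
\end{theorem}

We now describe the proof. On a bounded time interval, velocity averaging and the compactness of the gain term \cite{GLPS,Lions} show that only the damped free flow of $f_0$ feeds the collision operator. As in \cite{DHWY,DW}, this carries the solution to the regime of small amplitude.

The main difficulty is to keep it there. At time $R$, a point is influenced by a ball of radius about $R$, which may hold entropy $\ep_0R$. Sound waves can focus this entropy to amplitude $R^{-1/4}$, far above the size $R^{-1/2}$ that a parabolic fixed point argument tolerates. We therefore use two scales. Sound waves are estimated in $L^2$ on balls of radius $R$, starting from a local entropy inequality. Their interactions are controlled by a bilinear estimate of Klainerman--Machedon type \cite{KM,FK} and by local energy decay \cite{AH}. The diffusive modes are estimated on balls of radius down to $\sqrt R$, in the spirit of Koch and Tataru \cite{KT}, and do have size $R^{-1/2}$. For compressible fluids, acoustic dispersion and low frequencies outside $L^2$ have been used in \cite{FZZ,GSY}. The remaining kinetic part is handled by a Wiener-type argument which needs no spectral gap, so that hard and soft potentials are treated together.

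Section 2 collects the local theory and the linear estimates, most of which are proved in the appendix. Section 3 proves Theorem \ref{main} and Corollary \ref{cor}, and Section 4 proves Theorem \ref{decay}.

\medskip
\noindent{\bf Notations.} Suprema of measurable functions are essential suprema. Constants $C,c>0$ depend only on $B$, and also on $\beta$ in estimates that involve $w$. Further dependence is shown by subscripts. We put
\[
W_a=e^{a|v|^2},\qquad W=W_{1/8},\qquad [g]=\int_{\R^3}|g|e^{-|v|^2/5}dv,\qquad \jb{g,h}=\int_{\R^3} gh\,dv .
\]
If $Y$ is a norm on functions of $(t,x)$, then
\[
\nn g_Y=\sup_vW(v)^{-1}\|g(\cdot,v)\|_Y,\qquad \nn g_\infty=\nn g_{L^\infty}.
\]
The $L^2_v$-orthogonal projection onto $\cN=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$ is $\bP$, and $g^\perp=g-\bP g$. An $\cN$-valued function is identified with its five coefficients, so that $\nn g_Y\sim\|g\|_Y$ for such a function.

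Fix a smooth radial $0\le\psi\le1$ with $\psi=1$ for $|\xi|\le1$ and $\psi=0$ for $|\xi|\ge2$. With $D=-i\nabla_x$, set
\[
S_\la=\psi(D/\la),\quad J_\la=1-S_\la,\quad \Delta_\la=S_\la-S_{\la/2},\quad k_\la(x)=\la^3\jb{\la x}^{-10}.
\]
Sums over $\la$ are dyadic. The spectrum of a function is the support of its Fourier transform in $x$. A function \emph{has frequency $\la$} if its spectrum lies in $\{\la/2\le|\xi|\le2\la\}$.

\section{Preliminaries}

We take the local theory from \cite[Proposition 2.1]{DHWY}. It requires no decay in $x$.

\begin{proposition}[Local Existence]\label{local}
Let $\beta>3$, $F_0\ge0$ and $\|wf_0\|_{L^\infty}<\infty$. Then \eqref{BE} has a unique mild solution $F\ge0$ for $0\le t\le c(1+\|wf_0\|_{L^\infty})^{-1}$, and $\|wf(t)\|_{L^\infty}\le2\|wf_0\|_{L^\infty}$ on this interval. The solution is continuous if $f_0$ is.
\end{proposition}

Let $\bar Kg=\Gamma_+(\sqrt\mu,g)+\Gamma_+(g,\sqrt\mu)+\sqrt\mu\,\nu_g$, so that $|Kg|\le\bar K|g|$.

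\begin{lemma}\label{coll}
Let $|a|<1/4$ and $z_t=e^{-\nu t}w^{-1}$.

{\rm(i)} One has
\begin{gather}
\bar KW_a\le C_a\nu\jb v^{-2}W_a,\qquad \Gamma_+(W,W)\le C\nu W,\qquad \nu_W\le C\nu,\label{c1}\\
\bar Kw^{-1}+\Gamma_+(w^{-1},w^{-1})\le C\nu\jb v^{-2}w^{-1},\label{c2}\\
\int_0^\infty\{\bar Kz_t+\Gamma_+(z_t,z_t)\}\,dt\le Cw^{-1},\label{c3}\\
[g]^2+[\Gamma(g,g)]\le C\int g^2e^{-3|v|^2/8}dv .\label{c4}
\end{gather}

{\rm(ii)} $K$ has a kernel $k(v,\eta)$, and $v\mapsto k(v,\cdot)W_a$ is continuous into $L^1(\R^3)$.

{\rm(iii)} Suppose that $wg_n$ and $wh_n$ are bounded in $L^\infty(\R^3_v)$, and that $g_n\rightharpoonup g$ and $h_n\rightharpoonup h$ weakly-$*$. Then $w\Gamma_+(g_n,h_n)\to w\Gamma_+(g,h)$ and $\nu_{g_n}/\nu\to\nu_g/\nu$ uniformly on $\R^3$.

{\rm(iv)} $\jb{Lg,g}\ge c\int\nu|g^\perp|^2dv$. Moreover, $L$ maps the space of functions in $\cN^\perp$ that are $O(W_{-a})$ for every $a<1/4$ bijectively onto itself.
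\end{lemma}

By \eqref{c1} and Minkowski's inequality, each of the norms $Y$ without derivatives used below satisfies
\begin{equation}\label{prod}
\nn{\nu^{-1}\Gamma(g,h)}_Y\le C\sup_{v_1,v_2}\frac{\|g(\cdot,v_1)h(\cdot,v_2)\|_Y}{W(v_1)W(v_2)},
\qquad \|[h]\|_Y\le C\min\{\nn h_Y,\nn{\nu^{-1}h}_Y\}.
\end{equation}

Let $R\ge1$ and let $I=[t_0,t_1]$. For functions on $I\times\R^3$ we define
\[
\|g\|_X=\sup_{x_0}\|g\|_{L^2(I\times B_R(x_0))}.
\]
To localize, we use $\varphi(x)=\varphi_0((x-x_0)/R)$. Here $\varphi_0$ is a fixed Schwartz function with spectrum in $\{|\xi|\le1/4\}$ and $\varphi_0\ge1$ on $B_1(0)$. All estimates involving $\varphi$ are uniform in $x_0$.

The next three lemmas concern solutions on $I$ of
\begin{equation}\label{lin}
\partial_tg+v\cdot\nabla_xg+Lg=h,\qquad \nn g_\infty+\nn{\nu^{-1}h}_\infty<\infty .
\end{equation}
Their constants do not depend on $I$ or $R$.

\begin{lemma}\label{damp}
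Let $\la>0$, $g(t_0)=0$ and $S_\la\bP g=0$. Then $\nn g_Y\le C_\la\nn{\nu^{-1}h}_Y$ for $Y=L^\infty$ and for $Y=X$.
\end{lemma}

For $\xi\ne0$, consider the symmetric operators on $\cN$
\[
\sA(\xi)=\bP(v\cdot\xi)\bP,\qquad \sB(\xi)=\bP(v\cdot\xi)L^{-1}(1-\bP)(v\cdot\xi)\bP .
\]
The first is the symbol of the linearized Euler system. Its eigenvalues are $c_j|\xi|$, $j\in\{0,+,-\}$, with $c_0=0$ and $c_\pm=\pm\sqrt{5/3}$. The eigenprojections $\Pi_j(\xi)$ are smooth and homogeneous of degree zero. Put $\sB_j=\Pi_j\sB\Pi_j$ and $\Lambda=i\sA+\sum_j\sB_j$. We shall use the following finite version of the Ellis--Pinsky expansion \cite{EP}.

\begin{lemma}\label{fluid}
One has $\sB_j(\xi)\ge c|\xi|^2\Pi_j(\xi)$. If $g$ and $h$ in \eqref{lin} have frequency $\la\le1$, there is an $\cN$-valued function $V$ of frequency $\la$ such that
\begin{equation}\label{Veq}
V=\bP g+\la\cO g,\qquad \partial_tV+\Lambda(D)V=\bP h+\la\cO h+\la^3\cO g .
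\end{equation}
Here each $\cO$ is a linear operator in $(x,v)$ with $|\cO g|\le Ck_\la*[g]$.
\end{lemma}

If $g(t,x)$ has frequency $\la\in[1/R,1]$, and $m(\xi)$ is $|\xi|$ or $\Lambda(\xi)$, then
\begin{equation}\label{comm}
\|\varphi\,m(D)g-m(D)(\varphi g)\|_{L^2(I\times\R^3)}\le CR^{-1}\|g\|_X .
\end{equation}
Indeed, $g$ and $\varphi g$ have spectrum in $\{\la/4\le|\xi|\le3\la\}$. On such functions $m(D)$ is convolution with a kernel $\check m$ for which $\int|y||\check m(y)|\,dy\le C$. It remains to use $\|(\varphi(\cdot+y)-\varphi)g\|_{L^2}\le C|y|R^{-1}\|g\|_X$.

\begin{lemma}\label{low}
There is a dyadic $\la_0=\la_0(B)\le1$ such that the following holds for solutions of \eqref{lin} with $g(t_0)=0$. If $g$ has spectrum in $\{|\xi|\le2\la_0\}$, then
\begin{equation}\label{micro}
\nn{g^\perp}_Y\le C\big(\|\nabla_x\bP g\|_Y+\nn{\nu^{-1}h}_Y\big),\qquad Y=L^\infty,\ X .
\end{equation}
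If $g$ has frequency $\la\in[R^{-1/2},\la_0]$, then
\begin{equation}\label{macro}
\la^2\nn g_X\le C\big(\la\nn{\nu^{-1}h}_X+\|\bP h\|_X+R^{-1}\|\bP g\|_X\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $g^\perp$ solves \eqref{lin} with the source
\[
h^\perp-(1-\bP)(v\cdot\nabla_x\bP g)+\bP(v\cdot\nabla_xg^\perp).
\]
Apply Lemma \ref{damp} with $\la=1$. By Bernstein's inequality the last term contributes at most $C\la_0\nn{g^\perp}_Y$. It is absorbed if $\la_0$ is small, and \eqref{micro} follows.

The $L^2$ energy inequality for $\varphi V$, with \eqref{Veq} and \eqref{comm}, gives
\[
\la^2\|V\|_X\le C\big(\|\bP h\|_X+\la\nn{\nu^{-1}h}_X+\la^3\nn g_X+R^{-1}\|V\|_X\big).
\]
Here $R^{-1}\|V\|_X\le R^{-1}\|\bP g\|_X+C\la^3\nn g_X$. By \eqref{micro} and \eqref{Veq}, we also have $\nn g_X\le C(\|V\|_X+\la\nn g_X+\nn{\nu^{-1}h}_X)$. Decreasing $\la_0$, we obtain \eqref{macro}.
\end{proof}

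Finally, for $g\in C(I;L^2_x)$ with $g(t_0)=0$, put
\[
\mathcal Y_j(g)=\inf_{\sigma>0}\sigma^{-1/2}\|(\partial_t+ic_j|D|+\sigma)g\|_{L^2(I\times\R^3)}.
\]

\begin{lemma}\label{wave}
For every $j$, $\|g\|_{L^\infty_tL^2_x}\le C\mathcal Y_j(g)$. If $g$ has spectrum in $\{|\xi|\le3\la\}$, then for every ball $B_r$, every $h$ and every $j\in\{0,+,-\}$,
\begin{align}
\|g\|_{L^2(I\times B_r)}&\le C\min\{r^{1/2},\la r^{3/2}\}\,\mathcal Y_\pm(g),\label{kato}\\
\|gh\|_{L^2(I\times\R^3)}&\le C\la\,\mathcal Y_\pm(g)\,\mathcal Y_j(h).\label{bil}
\end{align}
\end{lemma}

\section{Global Estimates}

\subsection{Weighted $L^\infty$-estimate}

Moving the loss term to the left of \eqref{feq}, we have
\begin{equation}\label{full}
(\partial_t+v\cdot\nabla_x+\nu+\nu_f)f=Kf+\Gamma_+(f,f).
\end{equation}
Here $\nu+\nu_f\ge0$, because $F\ge0$.

\begin{lemma}\label{layer}
There is $C_0\ge1$ such that for every $M\ge1$ there is $T_1\ge1$ with the following property. Given $T_2\ge T_1$, there is $\delta>0$ such that, if $F_0\ge0$, $\|wf_0\|_{L^\infty}\le M$ and $d(F_0)\le\delta$, then the solution exists on $[0,T_2]$ and
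\[
\|wf(t)\|_{L^\infty}\le C_0M^2\quad\text{on }[0,T_2],\qquad |f|\le t^{-10}W\quad\text{on }[T_1,T_2].
\]
\end{lemma}

\begin{proof}
It suffices to take data with $\|wf_0^n\|_{L^\infty}\le M$ and $d(F^n_0)\to0$, and to prove the assertions for large $n$. Suppose that, for all large $n$, the solution $f^n$ exists on $[0,\tau]$ and satisfies $\|wf^n\|_{L^\infty}\le2C_0M^2$. By Proposition \ref{local}, this is true for some $\tau>0$.

\emph{Step 1.} Put
\[
\Theta_n(t,x)=\sup_v\big\{w|Kf^n|+w|\Gamma_+(f^n,f^n)|+|\nu_{f^n}|/\nu\big\}.
\]
These functions are uniformly bounded, by \eqref{c1} and \eqref{c2}. We claim that
\begin{equation}\label{Theta}
\sup_{x_0}\int_0^\tau\int_{B_1(x_0)}\Theta_n\,dxdt\to0 .
\end{equation}
The hypotheses are invariant under translations, so we only need to show that every subsequence has a further subsequence along which the integral with $x_0=0$ tends to zero.

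We may assume $f^n\rightharpoonup f$ weakly-$*$. Convolution with a Gaussian is injective, so $f_0^n\rightharpoonup0$. Both $f^n$ and $(\partial_t+v\cdot\nabla_x)f^n$ are bounded. By the averaging lemma \cite{GLPS}, $\int f^n\phi\,dv$ is then precompact in $L^2_{\rm loc}(dtdx)$ for every $\phi\in C_c^\infty(\R^3)$. Along a subsequence, therefore, $f^n(t,x,\cdot)\rightharpoonup f(t,x,\cdot)$ for almost every $(t,x)$. Lemma \ref{coll}(iii) allows us to pass to the limit in \eqref{feq}. Thus $f$ is a solution with zero data, and $f=0$ by uniqueness. Lemma \ref{coll}(iii) now gives $\Theta_n\to0$ almost everywhere, which proves \eqref{Theta}.

\emph{Step 2.} Let $\varrho^n=f^n-e^{-\nu t}f^n_0(x-vt,v)$. Duhamel's formula gives
\[
|\varrho^n(t,x,v)|\le C_M\int_0^t\Theta_n(s,x-(t-s)v)\,ds .
\]
Integrate over $|v|\le N$. The times $t-s\le\eta$ contribute at most $C_{M,N}\eta$. For the other times we substitute $y=x-(t-s)v$ and use \eqref{Theta}. Hence $\varrho^n(t,x,\cdot)\to0$ in $L^1_{\rm loc}(dv)$, uniformly in $(t,x)$.

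We have $|f^n|\le Mz_t+|\varrho^n|$, and $w\varrho^n$ is uniformly bounded. Applying Lemma \ref{coll}(iii) along arbitrary sequences $(t_n,x_n)$, we find that, uniformly in $(t,x,v)$,
\begin{equation}\label{maj}
\begin{aligned}
|Kf^n|+|\Gamma_+(f^n,f^n)|&\le M^2\{\bar Kz_t+\Gamma_+(z_t,z_t)\}+o(1)w^{-1},\\
|\nu_{f^n}|&\le M\nu_{z_t}+o(1)\nu .
\end{aligned}
\end{equation}

\emph{Step 3.} By \eqref{full}, \eqref{maj} and \eqref{c3},
\[
\|wf^n(t)\|_{L^\infty}\le M+CM^2+o(1)\le C_0M^2\qquad(0\le t\le\tau)
\]
for large $n$. This fixes $C_0$. Proposition \ref{local} now restores our supposition, with $\tau$ increased by an amount depending only on $M$. After finitely many repetitions, $\tau\ge T_2$.

Finally, $z_t\le e^{-\nu t}\le Ct^{-11}W$. Let $T_1$ be a large multiple of $M^2$. For $T_1/2\le t\le T_2$ and large $n$, \eqref{maj} and \eqref{c1} give $\nu+\nu_{f^n}\ge\nu/2$. They also bound the right side of \eqref{full} by $(CM^2t^{-11}+o(1))\nu W$. Integrating from $t/2$ to $t$, we obtain
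\[
|f^n(t)|\le(CM^2t^{-11}+o(1))W\le t^{-10}W\qquad(T_1\le t\le T_2).\qedhere
\]
\end{proof}

The time $T_1=T_1(M)$ may be increased, and we do so whenever needed in the next two lemmas. Until the end of Section 3.5, $f$ is a solution on $[0,T]$, $T\ge T_2$, which has the properties in Lemma \ref{layer} and obeys the a priori bounds
\begin{equation}\label{apriori}
\|wf(t)\|_{L^\infty}\le2C_0M^2\quad\text{on }[0,T],\qquad |f|\le t^{-1/4}W\quad\text{on }[T_1,T].
\end{equation}

\begin{lemma}\label{persist}
Under \eqref{apriori}, $\|wf(t)\|_{L^\infty}\le C_0M^2$ on $[0,T]$.
\end{lemma}

\begin{proof}
If $T_1$ is large and $t\ge T_1$, then \eqref{c1} and \eqref{c2} give
\[
w\big(|Kf|+|\Gamma_+(f,f)|\big)\le C\nu\min\{M^4\jb v^{-2},\,T_1^{-1/4}wW\}\le\nu/2\le\nu+\nu_f .
\]
By \eqref{full}, $\|wf(t)\|_{L^\infty}\le\max\{\|wf(T_1)\|_{L^\infty},1\}$.
\end{proof}

\subsection{Local entropy estimate}

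Put
\[
e(r)=r^{-1/2}\big(1+\E_r(F_0)\big)^{1/2}.
\]
We need to know that entropy travels at a bounded speed, although the velocities are unbounded. The flux of the fast particles will be absorbed by the dissipation, written in terms of $\sqrt F-\sqrt\mu$ as in \cite{GSR}.

\begin{lemma}\label{entropy}
There is $r_0=r_0(M)$ such that, for $r\ge r_0$ and $T_1\le t\le\min\{r,T\}$,
\begin{equation}\label{ent}
\sup_{x_0}\int_{B_r(x_0)}\big\{[f]^2+[\Gamma(f,f)]\big\}(t,x)\,dx\le Ce(r)^2r .
\end{equation}
The constant $C$ does not depend on $M$.
\end{lemma}

\begin{proof}
We use the local $H$-theorem
\[
\partial_t\int\cH\,dv+\nabla_x\cdot\int v\cH\,dv+\mathcal D\le0,\qquad
\mathcal D=\iiint B\Big(\sqrt{F(u')F(v')}-\sqrt{F(u)F(v)}\Big)^2 .
\]
Since $F$ has a Gaussian upper bound, it follows by multiplying \eqref{BE} by $\ln(F/\mu+\eta)$, letting $\eta\to0$ with Fatou's lemma, and using $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$.

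Let $t\ge T_1$ and $q=\sqrt F-\sqrt\mu$. By \eqref{apriori}, $F\le Ce^{-|v|^2/8}$, and so
\begin{equation}\label{q}
q^2\le\cH\le C\jb v^2q^2,\qquad q^2\le|F-\mu|\le t^{-1/4}e^{-|v|^2/8}.
\end{equation}
Insert $\sqrt F=\sqrt\mu+q$ into $\mathcal D$. The square of the part linear in $q$ integrates to $4\jb{Lq,q}$. Lemma \ref{coll}(iv) and \eqref{q} therefore give
\[
\int\nu|q^\perp|^2dv\le C\mathcal D+C\iiint Bq(u)^2q(v)^2\le C\mathcal D+Ct^{-1/4}\int(\nu|q^\perp|^2+q^2)\,dv .
\]
For large $T_1$, the term with $q^\perp$ on the right is absorbed.

Take $N=\ln r$. If $r\ge r_0$, the Gaussian bound gives $\int_{|v|>N}|v|\cH\,dv\le r^{-3}$ at all times. For $|v|\le N$ we use $|v|\cH\le C\jb v^3|\bP q|^2+CN^6\nu|q^\perp|^2$. It follows that
\[
\int|v|\cH\,dv\le C(1+N^6t^{-1/4})\int\cH\,dv+CN^6\mathcal D+r^{-3}\qquad(t\ge T_1).
\]
For $t\le T_1$ we simply use the bound $N\int\cH\,dv+r^{-3}$.

Let $y(t)=\iint e^{-|x-x_0|/r}\cH\,dvdx$. Once $r\ge CN^6$, the dissipation absorbs the term $CN^6\mathcal D/r$, and
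\[
y'\le\frac Cr\big(1+N\mathbf 1_{t\le T_1}+N^6t^{-1/4}\big)y+\frac Cr .
\]
If $r_0$ is large, the coefficient of $y$ has integral at most $C$ over $[0,r]$. Hence $\E_r(F(t))\le C(1+\E_r(F_0))$ for $t\le\min\{r,T\}$. For $t\ge T_1$ we have $\mu f^2\le2(F+\mu)q^2$, and therefore $f^2e^{-3|v|^2/8}\le C\cH$. We conclude by \eqref{c4}.
\end{proof}

\subsection{Estimates on the sound waves}

For $R\ge1$ let $I_R=[R/2,R]\cap[0,T]$. Besides the norm $X$ on $I_R$, we use
\[
\|g\|_{\cM}=\sup_{x_0}\sup_{\sqrt R\le r\le R}r^{-1}\|g\|_{L^2(B_r(x_0))},\qquad
\|g\|_Z=\big\|\,\|g\|_{L^2_t(I_R)}\big\|_{\cM}\le R^{-1/2}\|g\|_X .
\]
We always write $\ell=\la\sqrt R$. For $Y=X$ or $Z$, put
\[
\|g\|_{Y^s}=\|g\|_Y+\sup_{0<\la\le1}\ell^s\|J_\la g\|_Y .
\]
These norms require no smoothness, since $\|g\|_{Y^s}\le CR^{s/2}\|g\|_Y$. We have $\|\Delta_\la g\|_Y\le C\jb\ell^{-s}\|g\|_{Y^s}$ for $\la\le1$. Conversely, if $g_\la$ has spectrum in $\{|\xi|\le2\la\}$, summing geometric series gives
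\begin{equation}\label{sum}
\Big\|\sum_{\la\le1}g_\la\Big\|_{Y^s}\le C\sup_\la\,\max\{\ell^{-1/2},\ell^s\}\|g_\la\|_Y .
\end{equation}
We shall also use the Bernstein-type inequalities
\begin{equation}\label{bern}
\begin{aligned}
\|k_\la*g\|_{L^\infty}&\le C(\la+r^{-1})^{3/p}\sup_{x_0}\|g\|_{L^p(B_r(x_0))}\qquad(p=1,2),\\
\|k_\la*g\|_{L^\infty}&\le C\jb\ell^{3/2}R^{-1/4}\|g\|_{\cM}.
\end{aligned}
\end{equation}

The size of the solution on $I_R$ is recorded by
\begin{gather*}
N_\infty(R)=R^{1/4}\nn f_\infty,\qquad N_Z(R)=R^{-1/4}\nn f_{Z^3},\\
N_X(R)=R^{-1}\nn f_{X^4}+R^{-1/2}\nn{f^\perp}_{X^3}.
\end{gather*}
We write $N^*(R)=N(R)+N(R/2)$ and $N^{**}=(N^*)^*$, and we often omit the argument $R$. By covering balls, a norm at scale $R$ over $I_{R/2}\cup I_R$ is bounded by a constant times the sum of the norms at the scales $R/2$ and $R$.

Let $\ep=\sqrt{\ep_0}$ be small; it is fixed in Section 3.6. Choose $R_1=R_1(M,\ep)\ge\max\{2T_1,r_0,16\la_0^{-2}\}$ so large that, by \eqref{growth},
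\begin{equation}\label{R1}
e(R)\le2\ep,\qquad R^{-1/4}\le\ep\qquad(R\ge R_1).
\end{equation}
On the set where $\nu^{-1}>R^{1/4}$ we have $\jb v\ge cR^{1/12}$, and $|f|\le2C_0M^2$ everywhere. Increasing $R_1$, we may thus also assume that
\begin{equation}\label{tail}
\nn{\nu^{-1}f}_Y\le R^{1/4}\nn f_Y+R^{-10}\qquad(Y=L^\infty,\ X^3;\ R\ge R_1).
\end{equation}
We take $T_2=2R_1^2$, define
\[
\Xi=\Xi(T)=\ep+\sup_{R\ge R_1}\{N_\infty+N_X+N_Z\}(R),
\]
and assume $\Xi\le1$. From here on, constants $C$ depend only on $B$.

Let $\zeta(t)$ vanish for $t\le R/4$, equal $1$ for $t\ge R/2$, and be linear in between. Then $g=\zeta f$ solves \eqref{lin} on $I_{R/2}\cup I_R$, with zero initial value and with
\begin{equation}\label{h}
h=\zeta\Gamma(f,f)+\zeta'f,\qquad \bP h=\zeta'\bP f .
\end{equation}
Let $\kappa$ be the dyadic number in $[R^{-1/2},2R^{-1/2})$. We put
\[
U=\bP f,\qquad U^j_\la=\Pi_j(D)\Delta_\la U,\qquad p_\kappa=S_\kappa U,\qquad p_\la=\Delta_\la U\quad(\la>\kappa),
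\]
and decompose
\begin{equation}\label{dec1}
f=\sum_{\kappa\le\la\le\la_0}p_\la+f^\sharp,\qquad f^\sharp=S_{\la_0}f^\perp+J_{\la_0}f=f^\perp+J_{\la_0}U .
\end{equation}
The definition of $N_X$ gives
\begin{equation}\label{pX}
\|p_\la\|_X\le CN_XR\,\ell^{-4},\qquad \nn{f^\sharp}_{X^3}\le CN_X\sqrt R .
\end{equation}

\begin{lemma}\label{sound}
Let $R\ge4R_1$. For $1/R\le\la\le1$ and $j\in\{0,+,-\}$,
\begin{equation}\label{Y}
\mathcal Y_j(\zeta\varphi U^j_\la)\le CN_X^*\sqrt R\,\jb\ell^{-3},\qquad
\mathcal Y_j\big(\Pi_j(D)(\zeta\varphi p_\kappa)\big)\le CN_X^*\sqrt R .
\end{equation}
Moreover,
\begin{gather}
\nn{f^\sharp}_\infty+\sum_{\la\le\la_0}\la\nn{\Delta_\la f}_\infty\le C\Xi R^{-1/2},\label{sharp}\\
N_\infty\le C\big(e+N_X^{**}+\Xi N^*_\infty\big).\label{Ninf}
\end{gather}
\end{lemma}

\begin{proof}
Assume at first only that $R\ge2R_1$. The conservation laws read
\[
\partial_tU+i\sA(D)U=-\bP(v\cdot\nabla_xf^\perp).
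\]
Take $\sigma=\la^2+R^{-1}=\jb\ell^2/R$. By \eqref{comm}, with norms over $I_{R/2}\cup I_R$,
\[
\|(\partial_t+ic_j|D|+\sigma)(\zeta\varphi U^j_\la)\|_{L^2}\le C\sigma\|\Delta_\la U\|_X+C\la\nn{\Delta_\la f^\perp}_X\le CN_X^*\jb\ell^{-2}.
\]
This is the first bound in \eqref{Y}. For the second, take $\sigma=1/R$, commute $\zeta\varphi$ with the differential operator $\partial_t+i\sA(D)$, and then apply $\Pi_j(D)$, which is bounded on $L^2$.

By Lemma \ref{wave} and Bernstein's inequality, $\|p_\la\|_{L^\infty}\le CN_X^*R^{-1/4}\ell^{-3/2}$ on $I_R$. Summing over $\la$ gives
\begin{equation}\label{Uinf}
\|S_{\la_0}U\|_{L^\infty}+\sqrt R\sum_{\la\le\la_0}\la\|\Delta_\la U\|_{L^\infty}\le CN_X^*R^{-1/4}.
\end{equation}

Now let $R\ge4R_1$. Apply \eqref{micro} to $\zeta S_{\la_0}f$. Apply Lemma \ref{damp} to $\zeta J_{\la_0}f$, which is annihilated by $S_{\la_0/2}$. Using \eqref{Uinf} at the scales $R$ and $R/2$, together with \eqref{prod}, \eqref{R1} and \eqref{tail}, we get
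\[
\nn{f^\sharp}_\infty\le C\big(N_X^{**}R^{-3/4}+\Xi N_\infty^*R^{-1/2}+R^{-10}\big).
\]
Since $e(R)\ge R^{-1/2}$, this and \eqref{Uinf} imply \eqref{sharp} and \eqref{Ninf}.
\end{proof}

\subsection{Estimates on the diffusive modes}

We remove the sound waves from $f$ by writing
\begin{equation}\label{dec2}
f=\sum_{1/R\le\la\le\la_0}(U_\la^++U_\la^-)+G .
\end{equation}
For the nonlinear term we use
\begin{equation}\label{para}
\Gamma_\la=\Gamma(J_{\la/16}f,f)+\Gamma(S_{\la/16}f,J_{\la/16}f).
\end{equation}
The difference $\Gamma(f,f)-\Gamma_\la$ has spectrum in $\{|\xi|\le\la/4\}$, so it is annihilated by $\Delta_\la$ and by $J_\la$.

\begin{lemma}\label{diff}
For $R\ge R_1^2$,
\begin{equation}\label{G}
\nn G_\infty\le C\Xi R^{-1/2},\qquad N_Z\le C(\ep+N_X^*+\Xi^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $1/R\le\la\le\la_0$. Apply Lemma \ref{fluid} to $\Delta_\la f$, and project \eqref{Veq} by $\Pi_0(D)$. On functions of frequency $\la$, the operator $e^{-t\sB_0(D)}\Pi_0(D)$ has a kernel bounded by $Ce^{-c\la^2t}k_\la$, as one sees by scaling and integration by parts. Also $k_\la*k_\la\le Ck_\la$. Duhamel's formula from the time $T_1$ therefore gives $|U^0_\la|\le C(H_1+H_2+H_3)$ on $I_R$, where
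\begin{align*}
H_1&=e^{-c\ell^2}k_\la*y_\la,\qquad y_\la=k_\la*\Big([f(T_1)]+\la n+\la^3\int_{T_1}^{R/4}[f]\,ds\Big),\\
H_2&=\la\int_{R/4}^te^{-c\la^2(t-s)}k_\la*[\Gamma_\la]\,ds,\\
H_3&=\la k_\la*[\Delta_\la f]+\la^3\int_{R/4}^te^{-c\la^2(t-s)}k_\la*[\Delta_\la f]\,ds,
\end{align*}
and $n(x)=\int_{T_1}^{R/4}[\Gamma(f,f)]\,ds$.

\emph{Estimate of $H_1$.} Let $\sqrt R\le r\le R$. By \eqref{ent}, the $L^2(B_r)$ norm of $k_\la*[f(T_1)]$ is at most $C\ep r^{1/2}$. If $r\le1/\la$, it is also at most $C\ep\la r^{3/2}$, by \eqref{bern} and \eqref{ent} at the radius $1/\la$. Hence
\[
\|k_\la*[f(T_1)]\|_{\cM}\le C\ep\la^{1/2}=C\ep R^{-1/4}\ell^{1/2}.
\]
By \eqref{ent} at the radius $R$, we have $\|[f(s)]\|_{\cM}\le C\ep$. The last term of $y_\la$ thus has $\cM$-norm at most $C\ep R^{-1/2}\ell^3$.

To bound $n$, we use \eqref{ent} for the times $s\le r$. The remaining times are covered by the intervals $I_{R'}$ with $R'=2^{-k}R\ge r$, $k\ge0$. For these, $\sqrt{R'}\le r\le R'$, so \eqref{prod} and the definition of $N_Z(R')$ apply. We obtain
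\[
\int_{B_r}n\,dx\le C\ep^2r^2+C\sum_{R'}\Xi^2r^2\sqrt{R'}\le C\Xi^2r^2\sqrt R .
\]
The same bound holds for $k_\la*n$. Moreover $\|k_\la*n\|_{L^\infty}\le C\Xi^2\jb\ell^3$, by \eqref{bern} with $p=1$ and $r=\sqrt R$. Interpolation gives $\|k_\la*n\|_{\cM}\le C\Xi^2R^{1/4}\jb\ell^{3/2}$. Collecting these bounds and using \eqref{bern} once more, we find
\begin{equation}\label{H1}
R^{1/2}\|H_1\|_{L^\infty}+R^{-1/4}\|H_1\|_Z\le C(\ep+\Xi^2)\,\ell^{1/2}\jb\ell^4e^{-c\ell^2}.
\end{equation}

\emph{Estimate of $H_2$.} For $\kappa\le\la'\le\la_0$, \eqref{bern} and the definition of $N_Z$ give $\|p_{\la'}\|_{L^\infty_xL^2_t}\le C\Xi(\la'\sqrt R)^{-3/2}$. With \eqref{dec1} and \eqref{sharp}, this yields $\nn f_{L^\infty_xL^2_t}\le C\Xi$ on $I_R$, and likewise on $I_{R/2}$. Put $n_\la=\int_{I_{R/2}\cup I_R}[\Gamma_\la]\,ds$. By \eqref{para}, \eqref{prod} and the Cauchy--Schwarz inequality in time,
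\[
\|n_\la\|_{\cM}\le C\Xi^2R^{1/4}\jb\ell^{-3}.
\]
At every point $x$ we have $\sup_tH_2\le\la k_\la*n_\la$ and $\|H_2\|_{L^2_t}\le C\min\{1,\ell\}\,k_\la*n_\la$. Thus
\begin{equation}\label{H2}
\|H_2\|_{L^\infty}\le C\Xi^2R^{-1/2}\ell\jb\ell^{-3/2},\qquad \|H_2\|_Z\le C\Xi^2R^{1/4}\ell\jb\ell^{-4}.
\end{equation}

\emph{Estimate of $H_3$.} In both $L^\infty$ and $Z$, the norm of $H_3$ is at most $C\la$ times that of $\Delta_\la f$ on $I_{R/2}\cup I_R$. By \eqref{sharp}, the definition of $N_X$ and \eqref{R1},
\begin{equation}\label{H3}
\sum_\la\|H_3\|_{L^\infty}\le C\Xi R^{-1/2},\qquad \|H_3\|_Z\le C\Xi\,\ell\jb\ell^{-4}\le C\Xi^2R^{1/4}\ell\jb\ell^{-4}.
\end{equation}

\emph{Conclusion.} We have $G=S_{\la_*}U+\sum_{1/R\le\la\le\la_0}U^0_\la+f^\sharp$, with $\la_*\sim1/R$. By \eqref{ent} and \eqref{bern}, $\|S_{\la_*}U\|_{L^\infty}\le C\ep/R$, and hence $\|S_{\la_*}U\|_{Z^3}\le C\ep$. By \eqref{pX}, $\nn{f^\sharp}_{Z^3}\le CN_X$. Summing \eqref{H1}--\eqref{H3}, and using \eqref{sharp} and \eqref{sum}, we obtain the first bound in \eqref{G} and
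\[
\nn G_{Z^3}\le C(\ep+N_X+\Xi^2)R^{1/4}.
\]
For the sound waves, \eqref{kato} and \eqref{Y} give $\|U^\pm_\la\|_Z\le CN_X^*R^{1/4}\min\{\ell^{1/2},\ell^{-3}\}$. Another use of \eqref{sum} completes the proof.
\end{proof}

\subsection{Local $L^2$ estimate}

\begin{lemma}\label{energy}
For $R\ge T_2$,
\begin{equation}\label{NX}
N_X\le C\big(e+\sqrt{eN_X^*}+\Xi N_X^{**}\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We first show that, for $R\ge R_1^2$,
\begin{equation}\label{Gam}
\nn{\nu^{-1}\Gamma(f,f)}_{X^3}\le C\Xi N_X^*\sqrt R .
\end{equation}
Let $\tilde f$ be any spatial translate of $f$. We claim that, for $\kappa\le\la\le\la_0$,
\begin{equation}\label{mult}
\|\tilde f(\cdot,v_1)\,p_\la(\cdot,v_2)\|_X\le C\Xi N_X^*\sqrt R\,\ell^{-3}\,W(v_1)W(v_2).
\end{equation}
Insert \eqref{dec2} for $\tilde f$. The contribution of $G$ is bounded by \eqref{G} and \eqref{pX}. For the sound waves, multiply both factors by $\zeta\varphi$. By \eqref{Y}, $\zeta\varphi p_\la$ is a sum of three functions, the $j$th of which has $\mathcal Y_j\le CN_X^*\sqrt R\,\ell^{-3}$. By \eqref{bil} and \eqref{Y}, the sound waves thus contribute at most
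\[
C\sum_{\la'}\la'\cdot\Xi\sqrt R\,\jb{\la'\sqrt R}^{-3}\cdot N_X^*\sqrt R\,\ell^{-3}\le C\Xi N_X^*\sqrt R\,\ell^{-3}.
\]
This proves \eqref{mult}.

The operators $S_\rho$ and $J_\rho$ are convolutions with measures of bounded mass. Since \eqref{mult} is uniform in the translation, they may be applied to either factor. Also $J_\rho p_\la=0$ for $\la\le\rho/2$. Products with $f^\sharp$ or $J_\rho f^\sharp$ are bounded by \eqref{pX} and $\nn f_\infty\le\Xi$. Hence \eqref{dec1} and \eqref{prod} give
\[
\nn{\nu^{-1}\Gamma(f,f)}_X+\sup_{\la\le1}\ell^3\nn{\nu^{-1}\Gamma_\la}_X\le C\Xi N_X^*\sqrt R,
\]
and \eqref{Gam} follows.

\emph{Step 2.} Let $R\ge T_2$ and $A=e+\sqrt{eN_X^*}+\Xi N_X^{**}$. We take $g=\zeta f$ and $h$ as in \eqref{h}, with norms over $I_{R/2}\cup I_R$. By \eqref{Gam}, \eqref{tail} and \eqref{R1},
\[
\nn{\nu^{-1}h}_{X^3}\le CA\sqrt R .
\]
By \eqref{ent}, $\|U\|_X\le CeR$. We consider three ranges of frequencies.

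For the lowest ones, \eqref{micro} gives $\nn{S_\kappa g^\perp}_X\le CA\sqrt R$, and so $\nn{S_\kappa g}_X\le CAR$.

For $\kappa<\la\le\la_0$, we have
\[
\|\Delta_\la U\|_X\le CR\min\{e,N_X^*\ell^{-4}\}\le CAR\,\ell^{-2}.
\]
Then \eqref{macro}, followed by \eqref{micro}, gives
\[
\nn{\Delta_\la g}_X\le CAR\,\ell^{-4},\qquad \nn{\Delta_\la g^\perp}_X\le CA\sqrt R\,\ell^{-3}.
\]

For the highest ones, Lemma \ref{damp} gives $\nn{J_{\la_0}g}_X\le C\nn{\nu^{-1}J_{\la_0}h}_X\le CA/R$. Hence $\nn{J_{\la_0}g}_{X^4}\le CAR$ and $\nn{J_{\la_0}g^\perp}_{X^3}\le CA\sqrt R$.

Adding the three ranges with \eqref{sum}, we obtain $N_X\le CA$.
\end{proof}

\subsection{Global existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
If $R\ge R_1$ and $I_R\subset[0,T_2]$, Lemma \ref{layer} gives $N_\infty+N_X+N_Z\le CR^{-5}\le\ep$, after a last increase of $R_1$. In particular $\Xi(T_2)\le2\ep$. For $R\ge T_2$, \eqref{NX} and \eqref{R1} give $N_X\le C(\ep+\sqrt{\ep\Xi}+\Xi^2)$. By \eqref{Ninf} and \eqref{G}, the same bound then holds for $N_\infty$ and $N_Z$. Young's inequality shows that \eqref{apriori} and $\Xi\le1$ imply
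\begin{equation}\label{close}
\Xi\le C_1(\ep+\Xi^2),
\end{equation}
with $C_1=C_1(B)\ge1$.

We now fix the parameters. First take $\ep=\ep(B)\le(16C_1^2)^{-1}$, small enough also for \eqref{rec} below, and set $\ep_0=\ep^2$. Given $M$, choose $T_1$, then $R_1$, then $T_2=2R_1^2$. Finally take $\delta$ from Lemma \ref{layer}.

The function $\Xi(T)$ is continuous. For $N_X$ and $N_Z$ this follows from the boundedness of $f$. For $N_\infty$, note that $(\partial_t+v\cdot\nabla_x)f$ is bounded, so that $t\mapsto\|W^{-1}f(t)\|_{L^\infty}$ is Lipschitz.

Let $T_*$ be the supremum of the times $T\ge T_2$ such that the solution exists on $[0,T]$ with
\[
\|wf\|_{L^\infty}\le C_0M^2,\qquad \Xi(T)\le2C_1\ep .
\]
Suppose that $T_*<\infty$. By Proposition \ref{local} and continuity, the solution extends to some $T>T_*$ with $\|wf\|_{L^\infty}\le2C_0M^2$ and $\Xi(T)\le4C_1\ep\le1$. Then \eqref{apriori} holds on $[0,T]$. Lemma \ref{persist} and \eqref{close} improve the two bounds to $C_0M^2$ and $2C_1\ep$, which contradicts the definition of $T_*$.

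Hence $T_*=\infty$, and \eqref{concl} follows from these bounds. Uniqueness and continuity are given by Proposition \ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
With $q=\sqrt{F_0}-\sqrt\mu$ we have $|F_0-\mu|\le q^2+2\sqrt\mu|q|$ and $q^2\le\cH(F_0)$. Thus $d(F_0)\le C(\E_1(F_0)+\E_1(F_0)^{1/2})$. It suffices to take $\ep_1\le\ep_0$ with $C(\ep_1+\sqrt{\ep_1})\le\delta$.
\end{proof}

\section{Time-Decay Estimates in the Whole Space}

Once $\Xi$ is known to be small, \eqref{Ninf} and \eqref{NX} become linear inequalities. They pass the decay of $e(R)$ on to the solution.

\begin{proof}[Proof of Theorem \ref{decay}]
Let $\vartheta=(1-\alpha)/2\in[0,1/2]$, so that $e(R)\le C_ER^{-\vartheta}$. We have $\Xi\le2C_1\ep$. If $\ep(B)$ is small, \eqref{NX}, \eqref{Ninf} and Young's inequality give, for $R\ge T_2$,
\begin{equation}\label{rec}
N_X\le Ce+\tfrac1{12}N_X^{**},\qquad N_\infty\le C(e+N_X^{**})+\tfrac1{12}N_\infty^* .
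\end{equation}
Let $\Sigma$ be the supremum of $R^\vartheta N_X(R)$ over a bounded interval $[R_1,\bar R]$. Since $N^{**}(R)=N(R)+2N(R/2)+N(R/4)$, we have $R^\vartheta N_X^{**}(R)\le6\Sigma$ for $T_2\le R\le\bar R$. Therefore $\Sigma\le T_2^{1/2}+C_E+\Sigma/2$. Letting $\bar R\to\infty$, we get $N_X(R)\le C_{M,E}R^{-\vartheta}$.

The same argument, applied to the second inequality in \eqref{rec}, gives $N_\infty(R)\le C_{M,E}R^{-\vartheta}$. Thus $|f|\le C_{M,E}\,t^{-1/4-\vartheta}W$ for $t\ge R_1$. Earlier times are covered by \eqref{concl}.
\end{proof}

\section{Appendix}

\subsection{Estimates on the collision operator}

\begin{proof}[Proof of Lemma \ref{coll}]
(i) Since $b\le C|\cos\theta|$, each of $u'$ and $v'$ is distributed under $b\,d\omega$ with bounded density with respect to the normalized measure of the sphere with diameter $[u,v]$. A sphere meets a ball of radius $\rho$ in a set of area at most $C\rho^2$. Hence
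\[
\int_{\mathbb S^2}b(\theta)\big(\jb{u'}^{-3}+\jb{v'}^{-3}\big)d\omega\le C\jb{v-u}^{-2}.
\]
Now \eqref{c1} and \eqref{c2} follow by integration in $u$, because
\[
W_a(u')W_a(v')=W_a(u)W_a(v),\qquad w(v)\le C\{w(u')+w(v')\}.
\]

The larger of $|u'|$ and $|v'|$ lies between $|v|/\sqrt2$ and $|v|+|u|$, so $\nu(u')+\nu(v')\ge c\nu(v)\jb u^{-3}$. Since $\jb v\le\jb{u'}\jb{v'}$,
\[
\int_0^\infty\Gamma_+(z_t,z_t)\,dt=\iint\frac{B\sqrt{\mu(u)}\,d\omega du}{w(u')w(v')\{\nu(u')+\nu(v')\}}\le Cw^{-1}.
\]
In the same way, as $\beta+\gamma>0$, we get $\int_0^\infty\bar Kz_t\,dt\le C\bar K\jb\cdot^{-\beta-\gamma}\le C\nu\jb v^{-\beta-\gamma}$. This proves \eqref{c3}.

By the change of variables $(u,v)\leftrightarrow(u',v')$,
\[
[\Gamma(g,g)]\le C\iint|v-u|^\gamma e^{-(|u|^2+|v|^2)/5}|g(u)g(v)|\,dudv .
\]
Since $1/5>3/16$, Schur's test and the Cauchy--Schwarz inequality give \eqref{c4}.

(ii) Use Carleman's variables $v'=v+r\omega$, $u'=v+s\omega'$, $u=v+r\omega+s\omega'$, where $r,s>0$ and $\omega\perp\omega'$ are unit vectors. Then
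\[
B\,d\omega du=B_0(r,s)\,drds\,d\omega'd\omega,\qquad 0\le B_0\le Crs(r^2+s^2)^{(\gamma-1)/2}.
\]
The function $B_0$ is locally integrable, and the measure $d\omega'd\omega$ is symmetric. By dominated convergence, $B_0\sqrt{\mu(u)\mu(u')}\,W_a(v')$ depends continuously on $v$ in $L^1(drds\,d\omega'd\omega)$. Integrating out $(s,\omega')$ gives the kernel of $\Gamma_+(\sqrt\mu,\cdot)$, multiplied by $W_a$, as a function of $v'-v$. Translations are continuous in $L^1$, so this part of $K$ has the stated property. The second gain term is symmetric to the first, and the kernel of the loss term is explicit.

(iii) The function $|v-\cdot|^\gamma\sqrt\mu/\nu(v)$ depends continuously on $v$ in $L^1$, and it converges in $L^1$ as $|v|\to\infty$. This proves the assertion about $\nu_{g_n}$.

By \eqref{c2}, it remains to prove that $\Gamma_+(g_n,h_n)(v_n)\to\Gamma_+(g,h)(v)$ whenever $v_n\to v$. Put $G_n=(\sqrt\mu g_n)(v_n+\cdot)$ and $H_n=(\sqrt\mu h_n)(v_n+\cdot)$. These functions converge weakly-$*$ and have a common Gaussian bound. Moreover,
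\[
\sqrt{\mu(v_n)}\,\Gamma_+(g_n,h_n)(v_n)=\iint B_0(r,s)\int_{\mathbb S^2}H_n(r\omega)\,\mathcal F\big(G_n(s\,\cdot)\big)(\omega)\,d\omega\,drds,
\]
where $\mathcal F$ is integration over the great circle orthogonal to $\omega$. This operator is compact on $L^2(\mathbb S^2)$: its eigenvalues are $2\pi P_l(0)\to0$, where $P_l$ are the Legendre polynomials.

With an error that is small uniformly in $n$, we may restrict $r,s$ to a compact subset of $(0,\infty)$, replace $\mathcal F$ by an operator of finite rank, and replace $B_0$ by a finite sum of products $a_1(r)a_2(s)$. What remains is a finite sum of products of weakly-$*$ continuous linear functionals of $G_n$ and $H_n$. It therefore converges.

(iv) For $b=|\cos\theta|$ the coercivity estimate is known; see \cite{Mouhot}. For general $b$, fix $v+u$ and $|v-u|$, and regard $g(v)/\sqrt{\mu(v)}+g(u)/\sqrt{\mu(u)}$ as a function $\phi$ of the direction of $v-u$. The corresponding part of $\jb{Lg,g}$ is a multiple of $\iint\tilde b(\sigma\cdot\sigma')|\phi(\sigma)-\phi(\sigma')|^2d\sigma d\sigma'$, with $\tilde b\ge0$ bounded and nontrivial. On spherical harmonics of degree $l\ge1$, this form is a fixed multiple of $\int_{-1}^1\tilde b\,(1-P_l)$. These numbers are positive and have a positive limit. The form thus dominates a multiple of the one for constant $\tilde b$, which is the case $b=|\cos\theta|$.

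For $0<a<1/4$, the operator $\nu^{-1}K$ is compact on $W_{-a}L^\infty$, by (ii) and \eqref{c1}. By coercivity, the kernel of $1-\nu^{-1}K$ is $\cN$. Its range thus has codimension five. The range lies in $\{g:\bP(\nu g)=0\}$, and so it equals this space. The last assertion follows.
\end{proof}

\subsection{Estimates on the linearized equation}

The next proof combines the double iteration of Vidav \cite{Vidav} with the idea of Wiener's lemma; for a related use of the latter in dispersive equations, see \cite{Be}.

\begin{proof}[Proof of Lemma \ref{damp}]
On the space of functions on $\R\times\R^3\times\R^3$ with $\nn g_\infty<\infty$, define
\[
\cA=\mathcal T(K-S_\la\bP),\qquad \mathcal Th(t,x,v)=\int_0^\infty e^{-\nu(v)s}h(t-s,x-sv,v)\,ds .
\]
By \eqref{c1}, $|\cA g|\le C\jb v^{-2}W\nn g_\infty$. The operator $\cA$ is causal and weakly-$*$ continuous, and it commutes with translations and convolutions in $(t,x)$.

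\emph{Step 1.} Suppose that $\nn{g_n}_\infty=1$, that $\vartheta_n\to\vartheta$ in $[0,1]$, and that $\nn{g_n-\vartheta_n\cA g_n}_\infty\to0$. We claim that, after translations in $(t,x)$, a subsequence converges weakly-$*$ to a nonzero solution of $g=\vartheta\cA g$.

For large $n$, $\nn{\cA^2g_n}_\infty\ge1/2$. Because of the factor $\jb v^{-2}$, we may translate and extract so that $|\cA^2g_n(0,0,v_n)|\ge1/4$, $v_n\to v$ and $g_n\rightharpoonup g$. If $\phi W\in L^1(\R^3)$, the substitution $y=sv'$ in $\mathcal T$ gives
\[
\int\phi(v')\cA g(t,x,v')\,dv'=\iiint\Psi_\phi(s,y,\eta)\,g(t-s,x-y,\eta)\,dsdyd\eta,
\]
where $\Psi_\phi$ is linear in $\phi$ and $\|\Psi_\phi W\|_{L^1}\le C\|\phi W\|_{L^1}$. Use this with $\phi=k(v,\cdot)$ and with the kernel of $\bP$. By Lemma \ref{coll}(ii) and the continuity of translations, $\cA^2g(0,0,v)$ is the pairing of $g/W$ with an element of $L^1(\R^7)$ that depends continuously on $v$. Hence $|\cA^2g(0,0,v)|\ge1/4$, and the claim follows.

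\emph{Step 2.} We show that $g=\vartheta\cA g$, with $0\le\vartheta\le1$, forces $g=0$. Otherwise, choose a point $(\tau,\xi)$ in the support of the space-time Fourier transform of $g$. Localize $g$ smoothly in frequency to balls shrinking to this point, normalize, and apply Step 1. The limit is a nonzero bounded solution whose only frequency is $(\tau,\xi)$. It has the form $e^{i(\tau t+\xi\cdot x)}\phi(v)$, with $|\phi|\le W$ and
\begin{equation}\label{mode}
\{i(\tau+v\cdot\xi)+\nu\}\phi=\vartheta\{K-\psi(\xi/\la)\bP\}\phi .
\end{equation}
By \eqref{c1}, $\nu^{-1}\bar KW^{\pm1}\le\frac12W^{\pm1}$ for large $|v|$. Thus \eqref{mode} improves any bound $|\phi|\le a_1W^{-1}+a_2W$ to $|\phi|\le(\frac12a_1+C)W^{-1}+\frac12a_2W$. Iterating, we get $|\phi|\le CW^{-1}$. We may therefore multiply \eqref{mode} by $\bar\phi$, integrate, and take real parts:
\[
(1-\vartheta)\int\nu|\phi|^2dv+\vartheta\jb{L\phi,\bar\phi}+\vartheta\psi(\xi/\la)\int|\bP\phi|^2dv=0 .
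\]
It follows that $\vartheta=1$, $\phi\in\cN$ and $\psi(\xi/\la)=0$. Then $\xi\ne0$, and \eqref{mode} becomes $(\tau+v\cdot\xi)\phi=0$. This is impossible.

\emph{Step 3.} By Steps 1 and 2, $\nn g_\infty\le C_\la\nn{g-\vartheta\cA g}_\infty$ uniformly for $\vartheta\in[0,1]$. Moving $\vartheta$ from $0$ to $1$ by finitely many Neumann series, we see that $1-\cA$ is invertible and that its inverse is a norm limit of polynomials in $\cA$. The inverse is therefore causal and commutes with convolutions.

Let $g,h$ be as in the lemma, extended by zero outside $I$. Then $(1-\cA)g=\mathcal Th$ for $t\le t_1$. By causality, $g$ agrees on $I$ with $\tilde g=(1-\cA)^{-1}\mathcal Th$. This gives the estimate in $L^\infty$. If $\chi\in C_c^\infty(\R\times B_R(0))$ and $\|\chi\|_{L^2}\le1$, then
\[
\nn{\chi*\tilde g}_\infty\le C_\la\nn{\nu^{-1}\chi*h}_\infty\le C_\la\nn{\nu^{-1}h}_X .
\]
Taking the supremum over a countable dense set of such $\chi$ gives the estimate in $X$.
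\end{proof}

\begin{proof}[Proof of Lemma \ref{fluid}]
We have $\sB\ge0$. If $\jb{\sB\phi,\phi}=0$ with $\phi\in\cN$, then $(v\cdot\xi)\phi\in\cN$, so $\phi$ is a multiple of $\sqrt\mu$. Since $\sA\sqrt\mu=(v\cdot\xi)\sqrt\mu$, no eigenvector of $\sA$ has this form. The lower bound for $\sB_j$ follows by homogeneity and compactness of the unit sphere.

Put $\sB_d=\sum_j\sB_j$, and define maps on $\cN$ by
\begin{gather*}
\mathsf S=i\sum_{j\ne k}\frac{\Pi_j\sB\Pi_k}{(c_j-c_k)|\xi|},\qquad \Phi_1=\mathsf S-iL^{-1}(1-\bP)(v\cdot\xi),\\
\Phi_2=L^{-1}\{\sB_d+i\Phi_1\sA-i(v\cdot\xi)\Phi_1\}.
\end{gather*}
The last definition is legitimate, because the projection of the bracket onto $\cN$ is $\sB_d-\sB-i(\sA\mathsf S-\mathsf S\sA)=0$. With $\Phi=1+\Phi_1+\Phi_2$, we obtain
\[
(L+iv\cdot\xi)\Phi=\Phi\Lambda+\Phi_3+\Phi_4,
\]
where $\Phi_3=i(v\cdot\xi)\Phi_2-i\Phi_2\sA-\Phi_1\sB_d$ and $\Phi_4=-\Phi_2\sB_d$. By Lemma \ref{coll}(iv), each entry of $\Phi_k$ is a finite sum of smooth symbols, homogeneous of degree $k$, times functions of $v$ that are $O(e^{-|v|^2/5})$.

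Let ${}^{\mathsf T}$ denote transposition for the bilinear pairing $\jb{\cdot,\cdot}$, and put $V=\Phi(D)^{\mathsf T}g$. Both $L+iv\cdot\xi$ and $\Lambda$ are symmetric for this pairing, so
\[
\partial_tV+\Lambda(D)V=\Phi(D)^{\mathsf T}h-(\Phi_3+\Phi_4)(D)^{\mathsf T}g .
\]
On functions of frequency $\la$ we have $\Phi_k(D)^{\mathsf T}=\la^k\cO$. This gives \eqref{Veq}.
\end{proof}

\subsection{Estimates on the wave equation}

\begin{proof}[Proof of Lemma \ref{wave}]
Extend $(\partial_t+ic_j|D|+\sigma)g$ by zero outside $I$, and continue $g$ as the corresponding solution. Take the Fourier transform in time of $e^{ic_jt|D|}g$ and use the Cauchy--Schwarz inequality. For a nearly optimal $\sigma$, this gives
\[
g(t)=\int_\R e^{i\tau t}e^{-ic_jt|D|}g_\tau\,d\tau\quad\text{on }I,\qquad \int_\R\|g_\tau\|_{L^2}\,d\tau\le C\mathcal Y_j(g).
\]
The first assertion follows. By Minkowski's inequality, it remains to prove \eqref{kato} and \eqref{bil} for free solutions with data $g_0,h_0$, with $L^2$ norms of the data in place of the $\mathcal Y_j$. We rescale time so that the speed of sound is $1$.

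Polar coordinates and Plancherel's theorem in $t$ give
\begin{equation}\label{trace}
\sup_x\int|g(t,x)|^2dt\le C\int_0^{3\la}\rho^4\int_{\mathbb S^2}|\hat g_0(\rho\omega)|^2d\omega d\rho\le C\la^2\|g_0\|_{L^2}^2 .
\end{equation}
This proves \eqref{kato} with the factor $\la r^{3/2}$, and \eqref{bil} for $j=0$.

Next split $\hat g_0$ into six pieces, on each of which some coordinate $\xi_k$ has a fixed sign and $|\xi_k|\ge|\xi|/\sqrt3$. Substitute $|\xi|$ for $\xi_k$, and apply Plancherel's theorem in $t$ and the other two space variables. The $L^2$ norm of the piece on each hyperplane $x_k=\text{const}$ is then at most $C\|g_0\|_{L^2}$. Integration in $x_k$ gives the factor $r^{1/2}$.

For \eqref{bil} with $j=\pm$, we may conjugate $h$ so that the two signs agree. By the Cauchy--Schwarz inequality in the space-time Fourier transform of $gh$, it suffices to bound
\[
\int_{|\eta|\le3\la}\delta_0\big(\tau-|\eta|-|\xi-\eta|\big)\,d\eta
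\]
by $C\la^2$, where $\delta_0$ is the Dirac mass. In the coordinates $\rho=|\eta|$ and $|\xi-\eta|$, this integral equals $2\pi|\xi|^{-1}\int\rho(\tau-\rho)\,d\rho$, taken over a subset of $\{0\le\rho\le3\la,\ |2\rho-\tau|\le|\xi|\}$. It is at most
\[
2\pi|\xi|^{-1}\cdot3\la\,(3\la+|\xi|)\min\{3\la,|\xi|\}\le C\la^2 .\qedhere
\]
\end{proof}

\end{document}
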